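\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Wave and Klein--Gordon equations on the lattice]
{Sharp decay for the wave and Klein--Gordon equations on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge5$ and $m\ge0$. We study the equation
$\partial_t^2u-\Delta u+m^2u=0$ on $\Z^d$ and prove that its
fundamental solution decays in $\ell^\infty$ at the exact rate
\[
 |t|^{-(2d+1)/6}.
\]
This confirms a conjecture of Cuenin and Ikromov, with no logarithmic
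factor. We also find the decay exponent in $\ell^q$ for every
$q\ge2$, and the exact range of Strichartz estimates for $d\ge4$.
Scalar Fourier inversion removes the square root from the dispersion
relation and separates the frequency variables. The $\ell^\infty$
bound then follows from H\"older's inequality in the scalar variable.
The $\ell^q$ bounds need, in addition, a sublevel set estimate for two
explicit functions that describe the caustics.
\end{abstract}
\maketitle

\section{Introduction}

Let $m\ge0$, let $\T=\R/2\pi\Z$, and put
\[
 \lambda(\xi)=\sum_{j=1}^d(2-2\cos\xi_j),\qquad
 \omega(\xi)=\bigl(m^2+\lambda(\xi)\bigr)^{1/2},\qquad
 \sigma=\frac{2d+1}6.
\]
Thus $\lambda$ is the symbol of $-\Delta$, where
$\Delta u(x)=\sum_{|y-x|=1}(u(y)-u(x))$ on $\Z^d$. For
$a\in L^1(\T^d)$, write
\[
 K[a](x)=(2\pi)^{-d}\int_{\T^d}e^{ix\cdot\xi}a(\xi)\dd\xi,
\]
and define
\[
 G_t=K[e^{-it\omega}],\qquad
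 W_t=K\Bigl[\frac{\sin t\omega}{\omega}\Bigr],\qquad
 U(t)f=G_t*f.
\]
The solution of $\partial_t^2u-\Delta u+m^2u=0$ with initial position
$f_0$ and initial velocity $f_1$ is $(\operatorname{Re}G_t)*f_0+W_t*f_1$.
This is the lattice wave equation if $m=0$ and the lattice
Klein--Gordon equation if $m>0$.

The main theorem gives the exact dispersive rate in high dimensions.

\begin{theorem}\label{thm:decay}
Let $d\ge5$ and $m\ge0$. For $|t|\ge1$,
\[
 \|G_t\|_{\ell^\infty}\asymp\|W_t\|_{\ell^\infty}\asymp|t|^{-(2d+1)/6}.
\]
\end{theorem}
The lower bounds in this and the following theorems are proved in
Section~\ref{sec:sharp}.

The lattice Schr\"odinger kernel $K[e^{-it\lambda}]$ is a product of
Bessel functions and decays like $|t|^{-d/3}$. Stefanov and Kevrekidis
\cite{SK} proved the rate $|t|^{-1/3}$ for the Klein--Gordon equation
on $\Z$ and conjectured the rate $|t|^{-d/3}$ on $\Z^d$. For $d\ge2$
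the phase $\omega$ does not separate, and earlier work has proceeded
by classifying its degenerate critical points. Borovyk and Goldberg
\cite{BG} obtained $|t|^{-3/4}$ for $d=2$. Cuenin and Ikromov
\cite{CI} obtained $|t|^{-7/6}$ for $d=3$ and $|t|^{-3/2}\log|t|$ for
$d=4$. They conjectured that for $d\ge5$ the rate is
$|t|^{-(2d+1)/6}$, up to a power of $\log|t|$.

For the wave equation, Schultz \cite{Schultz} treated $d=2,3$. Bi,
Cheng, and Hua proved the sharp rates $|t|^{-3/2}\log|t|$ for $d=4$
\cite{BCH4} and $|t|^{-11/6}$ for $d=5$ \cite{BCH5}, using Newton
polyhedra. In \cite{BCH4} they also analyzed the most degenerate
critical point in all odd dimensions. The difficulty for large $d$ is
uniformity in $x/t$, since the phase has critical points of corank
$d-1$. We do not know of an earlier proof of the upper bound in
Theorem~\ref{thm:decay} in any dimension $d\ge6$.

Interpolation between $\ell^2$ and $\ell^\infty$ does not give the
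correct decay in $\ell^q$. On $\Z$, the correct exponent changes its
form at $q=4$; see Mielke and Patz \cite{MP}. In high dimensions there
are two transitions. Set
\[
 \beta(q)=\min\left\{
 \frac d2-\frac dq,\quad
 \frac{3d-1}6-\frac{3d-2}{3q},\quad
 \frac{2d+1}6-\frac{d+1}{3q}\right\},
 \qquad q_d=\frac{4d-6}{d-2}.
\]
The three expressions attain the minimum on $[2,4]$, $[4,q_d]$, and
$[q_d,\infty]$, respectively. They come from nondegenerate critical
points, from folds, and from the frequency $(\pi/2,\ldots,\pi/2)$.

\begin{theorem}\label{thm:lq}
Let $d\ge5$, $m\ge0$, and $2\le q\le\infty$. For every
$\varepsilon>0$ and $|t|\ge1$,
\[
 |t|^{-\beta(q)}\lesssim\|G_t\|_{\ell^q}
 \lesssim_\varepsilon|t|^{-\beta(q)+\varepsilon}.
\]
\end{theorem}

For Strichartz estimates we can include dimension four.

\begin{theorem}\label{thm:strichartz}
Let $d\ge4$, $m\ge0$, and $2\le q,r\le\infty$. The estimate
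\[
 \|U(t)f\|_{L^q_t(\R;\ell^r(\Z^d))}\lesssim\|f\|_{\ell^2}
\]
holds if and only if
\begin{equation}\label{eq:admissible}
 \frac1q+\frac\sigma r\le\frac\sigma2.
\end{equation}
\end{theorem}
When $d=4$, the dispersive bounds of \cite{CI,BCH4} contain a
logarithm and give the estimate under strict inequality in
\eqref{eq:admissible}. Theorem~\ref{thm:strichartz} adds the boundary
line, including the endpoint $(q,r)=(2,6)$.

The proof of Theorem~\ref{thm:decay} uses little about the square
root. It also applies to the other powers of the Laplacian.

\begin{theorem}\label{thm:fractional}
Let $d\ge5$, $\alpha>0$, and $\alpha\ne1$. For $|t|\ge1$,
\[
 \bigl\|e^{-it(-\Delta)^\alpha}\bigr\|_{\ell^1\to\ell^\infty}
 \asymp|t|^{-\min\{\sigma,\,d/(2\alpha)\}}.
\]
\end{theorem}

Some questions are left open. We do not decide whether the factor
$|t|^\varepsilon$ in Theorem~\ref{thm:lq} can be removed for
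$2<q<\infty$, and we do not treat the $\ell^q$ problem for
$d\le4$. Our $\ell^\infty$ argument discards an oscillation that is
needed for the sharp rates when $d\le3$.

The method is taken from the work of Lee, Lee, and Oh \cite{LLO} on
the strong $\ell^r$ spherical maximal function. They remove the outer
root from the phase $(\sum|\xi_j|^{r'})^{1/r'}$ by Fourier inversion
in a scalar variable. In our setting this step reads
\[
 e^{-it\sqrt{m^2+z}}=\int_\R k_t(s)e^{-isz}\dd s,\qquad
 |k_t(s)|\lesssim t^{-1/2},
\]
for $z$ in a compact subinterval of $(-m^2,\infty)$. Taking
$z=\lambda(\xi)$ writes $G_t$ as an integral of products of
one-dimensional Schr\"odinger kernels. Each factor attains its
largest size $t^{-1/3}$ only on an $s$-interval of length $t^{1/3}$.
This accounts for the exponent, since
$t^{-1/2}\,t^{1/3}\,t^{-d/3}=t^{-\sigma}$.

For Theorem~\ref{thm:lq} we keep the oscillation in $s$. Stationary
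phase in each factor leaves a single oscillatory integral. Its second
and third phase derivatives are governed by the separated sums
\[
 \sum_j(\cos\xi_j+\sec\xi_j),\qquad \sum_j(3\cos\xi_j+\sec^3\xi_j).
\]
A joint sublevel set estimate for these sums replaces the
classification of singularities.

Section~\ref{sec:localized} states the frequency-localized estimates
and deduces all upper bounds from them. The $\ell^\infty$ estimates
are proved in Section~\ref{sec:scalar} and the $\ell^q$ estimates in
Section~\ref{sec:lq}. Section~\ref{sec:sharp} contains the examples.

Both the scalar inversion and the way we estimate the resulting
integral, by van der Corput's lemma, Plancherel's theorem in $s$, and
H\"older's inequality with exponent $d$, follow
\cite[Sections~4.3 and~4.5]{LLO}. A related inversion was used by
Chen \cite{Chen} for the strong spherical maximal function, and an
earlier subordination formula of this kind is due to M\"uller and
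Seeger \cite{MS}. Time integrals of products of Bessel functions were
used by Korotyaev and M{\o}ller \cite{KM} to bound the resolvent of
the lattice Laplacian. Bounding an oscillatory integral through the
set where several phase derivatives are simultaneously small goes
back to Arkhipov, Karatsuba, and Chubarikov \cite{AKC}.

\section{Frequency-localized estimates}\label{sec:localized}

Since $G_{-t}=\overline{G_t}$ and $W_{-t}=-W_t$, we consider positive
$t$. We write $\|\cdot\|_q$ for the norm of $\ell^q(\Z^d)$. Implicit
constants may depend on $d,m,\alpha$, the Lebesgue exponents, and the
fixed functions introduced below.

\subsection{Dyadic boxes and localized estimates}

Let $F$ be a smooth real function on an open interval $\mathcal I$
with $F'>0$ and $F''\ne0$, and let $b\in C_c^\infty(\mathcal I)$.
We use $F(z)=(m^2+z)^{1/2}$ on $(-m^2,\infty)$ and $F(z)=z^\alpha$ on
$(0,\infty)$. The product $e^{-itF(\lambda)}b(\lambda)$ is taken to be
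zero where $\lambda\notin\mathcal I$.

For $0<\delta\le1$, a \emph{cutoff of scale $\delta$} is a function
$\chi\in C^\infty(\T)$ such that
\[
 \supp\chi\subset\{|\cos\eta|\le4\delta\},\qquad
 |\chi^{(k)}|\le C_k\delta^{-k}\quad(k\ge0).
\]
It is \emph{annular} if it also vanishes where $|\cos\eta|<\delta/4$.
Fix $\psi_0\in C_c^\infty((-2,2))$ with $0\le\psi_0\le1$ and
$\psi_0=1$ on $[-1,1]$, and put $\psi(y)=\psi_0(y)-\psi_0(2y)$. For
dyadic $\delta_*\le1$,
\begin{equation}\label{eq:partition}
 1=\psi_0\Bigl(\frac{\cos\eta}{\delta_*}\Bigr)
 +\sum_{\delta_*<\delta\le1}\psi\Bigl(\frac{\cos\eta}\delta\Bigr),
\end{equation}
where $\delta$ is dyadic. The first term is a cutoff of scale
$\delta_*$, and the others are annular. Given cutoffs $\chi_j$ of
scales $\delta_j$, we write
\[
 \chi(\xi)=\prod_{j=1}^d\chi_j(\xi_j),\qquad
 V=\prod_{j=1}^d\delta_j.
\]

\begin{proposition}\label{prop:sup}
Let $d\ge4$ and $t\ge1$. Suppose that, for each $j$, either $\chi_j$
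is annular or $\delta_j\le2t^{-1/3}$. Then
\[
 \bigl\|K[e^{-itF(\lambda)}b(\lambda)\chi]\bigr\|_\infty
 \lesssim t^{-(d-1)/2}\,V^{-(d-4)/(2d)}.
\]
\end{proposition}

\begin{proposition}\label{prop:lq}
Let $d\ge5$, $4\le q\le q_d$, and $b\in C_c^\infty((-m^2,\infty))$.
For $\varepsilon>0$ and $t\ge1$,
\[
 \bigl\|K[e^{-it\omega}b(\lambda)]\bigr\|_q^q
 \lesssim_\varepsilon t^{-d(q-2)/2+(q-4)/6+\varepsilon}.
\]
\end{proposition}

On this range of $q$, the exponent on the right is
$-q\beta(q)+\varepsilon$.

\subsection{Low-frequency estimates}

If $m>0$, we can choose $b=1$ on $[0,4d]$, the range of $\lambda$.
If $F(z)=z^\alpha$, which includes the case $m=0$, we use
\begin{equation}\label{eq:low-partition}
 1=\bigl(1-\psi_0(8\lambda^{1/2})\bigr)
 +\sum_{N\le1/8}\psi(\lambda^{1/2}/N),\qquad\lambda>0,
\end{equation}
with $N$ dyadic. On $[0,4d]$, the first term agrees with some
$b\in C_c^\infty((0,\infty))$. The next proposition handles the
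others.

\begin{proposition}\label{prop:low}
Let $d\ge4$, $\alpha>0$, $\alpha\ne1$, and let $b\in C^\infty(\R)$ be
supported in $[1/4,4]$. For $0<N\le1/8$ and $t>0$,
\begin{equation}\label{eq:low1}
 \bigl\|K[e^{-it\lambda^\alpha}b(\lambda/N^2)]\bigr\|_\infty
 \lesssim N^d(1+tN^{2\alpha})^{-(d-1)/2}.
\end{equation}
If $\alpha=1/2$, then also
\begin{equation}\label{eq:low2}
 \bigl\|K[e^{-it\lambda^{1/2}}b(\lambda/N^2)]\bigr\|_\infty
 \lesssim N^{d/2-1}t^{-d/2}.
\end{equation}
\end{proposition}

\subsection{Summation and interpolation in dimensions
\texorpdfstring{$d\ge5$}{d >= 5}}

Let $t\ge1$. Apply \eqref{eq:partition} in every coordinate, with
$t^{-1/3}\le\delta_*<2t^{-1/3}$. Since $d>4$, the bounds in
Proposition~\ref{prop:sup} form a geometric series in each
$\delta_j$. Hence
\begin{equation}\label{eq:main}
 \bigl\|K[e^{-itF(\lambda)}b(\lambda)]\bigr\|_\infty
 \lesssim t^{-(d-1)/2}\,\delta_*^{-(d-4)/2}\lesssim t^{-\sigma}.
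\end{equation}
For $m>0$, take $b=1$ or $b=1/F$ on $[0,4d]$. This gives the upper
bounds in Theorem~\ref{thm:decay}. For $m=0$, use
\eqref{eq:low-partition}. By \eqref{eq:low1}, the low-frequency parts
of $G_t$ and $W_t$ are bounded by
\[
 \sum_{N\le1/8}N^{d-1}(tN)^{-(d-1)/2}\lesssim t^{-(d-1)/2},
\]
and $(d-1)/2>\sigma$.

For Theorem~\ref{thm:fractional}, put
$\mu=\min\{\sigma,d/(2\alpha)\}$. Then
$N^d\le t^{-\mu}(tN^{2\alpha})^\mu$ and $0<\mu<(d-1)/2$. So the sum
of \eqref{eq:low1} over dyadic $N$ is $O(t^{-\mu})$. Together with
\eqref{eq:main}, this proves the upper bound.

We turn to Theorem~\ref{thm:lq}. If $m=0$, the low-frequency part of
$G_t$ has $\ell^2$ norm at most one and, by \eqref{eq:low2},
$\ell^\infty$ norm $O(t^{-d/2})$. Its $\ell^q$ norm is therefore
$O(t^{-d/2+d/q})=O(t^{-\beta(q)})$. Proposition~\ref{prop:lq} now
gives the upper bound for $4\le q\le q_d$ and every $m\ge0$. The
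function $\beta$ is affine in $1/q$ on $[2,4]$ and on $[q_d,\infty]$.
The remaining cases follow by interpolation with $\|G_t\|_2=1$ and
with Theorem~\ref{thm:decay}.

\subsection{Strichartz estimates}

We use the theorem of Keel and Tao \cite[Theorem~1.2]{KT} in the
following form. If $\sigma>1$ and a family $T(t)$ satisfies
\[
 \|T(t)\|_{\ell^2\to\ell^2}\lesssim1,\qquad
 \|T(t)T(t')^*\|_{\ell^1\to\ell^\infty}\lesssim(1+|t-t'|)^{-\sigma},
\]
then $\|T(t)f\|_{L^q_t\ell^r}\lesssim\|f\|_2$ whenever $q,r\ge2$
satisfy \eqref{eq:admissible}. With Theorem~\ref{thm:decay}, this
proves sufficiency in Theorem~\ref{thm:strichartz} for $d\ge5$.

Let $d=4$, so that $\sigma=3/2$. If $m=0$, first take for $T(t)$ the
multiplier $e^{-it\omega}\psi_0(8\lambda^{1/2})$. Decompose
$\psi_0^2$ dyadically and sum \eqref{eq:low1}. This verifies the
hypotheses above. For any $m\ge0$, it remains to treat the multiplier
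$e^{-it\omega}b(\lambda)$, which we denote by $U_b(t)$. Since
$\ell^r\subset\ell^\infty$, we may assume that $r<\infty$.

For dyadic $\delta\in(0,1]^4$, let $P_\delta$ have symbol
$\prod_j\psi(\cos\xi_j/\delta_j)$. Define $\widetilde P_\delta$ in the
same way from a smooth function $\widetilde\psi$ that equals one on
$\supp\psi$ and is supported in $1/4\le|y|\le4$. When $d=4$, the bound
in Proposition~\ref{prop:sup} does not depend on $V$. Thus the
Keel--Tao theorem applies to $U_b(t)\widetilde P_\delta$ uniformly in
$\delta$.

The one-dimensional symbols
$\sum\pm\widetilde\psi(\cos\eta/2^{-k})$ are bounded and have
derivative $O(1/|\cos\eta|)$. By the Marcinkiewicz multiplier theorem,
they are uniformly bounded multipliers of $\ell^{r'}(\Z)$. Khintchine's
inequality in each coordinate and duality give
$\|u\|_r\lesssim\|(\sum_\delta|P_\delta u|^2)^{1/2}\|_r$. As
$q,r\ge2$, Minkowski's inequality yields
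\[
 \|U_b(t)f\|_{L^q_t\ell^r}^2
 \lesssim\sum_\delta
 \|U_b(t)\widetilde P_\delta P_\delta f\|_{L^q_t\ell^r}^2
 \lesssim\sum_\delta\|P_\delta f\|_2^2\lesssim\|f\|_2^2.
\]

\section{Scalar Fourier inversion and the
\texorpdfstring{$\ell^\infty$}{l-infinity} estimates}\label{sec:scalar}

We prove Proposition~\ref{prop:sup} and \eqref{eq:low1}. We shall
often use van der Corput's lemma \cite[Chapter~VIII, \S1]{Stein}: if
$|\Phi^{(k)}|\ge\Lambda$ on an interval, and $\Phi'$ is monotone in
case $k=1$, then the integral of $e^{i\Phi}a$ over that interval is
at most $C_k\Lambda^{-1/k}(\|a\|_{L^\infty}+\|a'\|_{L^1})$ in modulus.

\subsection{The scalar kernel}

Define
\[
 k_t(s)=\frac1{2\pi}\int e^{i(sz-tF(z))}b(z)\dd z,
 \qquad I_t=[t/C_0,C_0t],
\]
where $C_0$ is chosen so that $2/C_0\le F'\le C_0/2$ on $\supp b$.

\begin{lemma}\label{lem:scalar}
For $t\ge1$ and $z\in\R$,
\[
 e^{-itF(z)}b(z)=\int_\R k_t(s)e^{-isz}\dd s.
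\]
Moreover, $|k_t(s)|\lesssim t^{-1/2}$ for all $s$, and
$|k_t(s)|\lesssim_L(t+|s|)^{-L}$ for $s\notin I_t$ and every $L$.
\end{lemma}

\begin{proof}
The identity is Fourier inversion. The second derivative of the phase
has modulus $\asymp t$, which gives the first bound. For
$s\notin I_t$ we have $|s-tF'(z)|\gtrsim t+|s|$ on $\supp b$, and we
integrate by parts.
\end{proof}

Put
\[
 S_j(s,x)=\frac1{2\pi}\int
 e^{i(x\eta-s(2-2\cos\eta))}\chi_j(\eta)\dd\eta.
\]
Substituting $z=\lambda(\xi)$ in Lemma~\ref{lem:scalar} and using
$|S_j|\lesssim1$, we obtain
\begin{equation}\label{eq:product}
 K[e^{-itF(\lambda)}b(\lambda)\chi](x)
 =\int_{I_t}k_t(s)\prod_{j=1}^dS_j(s,x_j)\dd s+O_L(t^{-L}).
\end{equation}

\subsection{The one-dimensional factors}

\begin{lemma}\label{lem:factor}
If $\chi_j$ is annular or $\delta_j\le2t^{-1/3}$, then, uniformly in
$x$,
\[
 \|S_j(\cdot,x)\|_{L^\infty(I_t)}\lesssim(t\delta_j)^{-1/2},\qquad
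 \|S_j(\cdot,x)\|_{L^2(I_t)}\lesssim\delta_j^{1/2}.
\]
\end{lemma}

\begin{proof}
If $\chi_j$ is annular, its support lies in at most four arcs on which
the second derivative of the phase has modulus
$2s|\cos\eta|\gtrsim t\delta_j$. The total variation of $\chi_j$ is
$O(1)$, so van der Corput's lemma gives the first bound. If
$\delta_j\le2t^{-1/3}$, then
$|S_j|\lesssim\delta_j\lesssim(t\delta_j)^{-1/2}$.

For $\delta_j\ge1/8$, the second bound follows from the first. For
$\delta_j<1/8$, the support of $\chi_j$ lies in two arcs on which
$|\sin\eta|\ge1/2$. On each arc substitute $w=2-2\cos\eta$. The
integral becomes the Fourier transform, evaluated at $s$, of a bounded
function supported in an interval of length $O(\delta_j)$. Plancherel's
theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sup}]
By Lemma~\ref{lem:factor},
\[
 \|S_j(\cdot,x_j)\|_{L^d(I_t)}
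 \lesssim(t\delta_j)^{-(d-2)/(2d)}\delta_j^{1/d}
 =t^{-(d-2)/(2d)}\delta_j^{-(d-4)/(2d)}.
\]
Use $|k_t|\lesssim t^{-1/2}$ in \eqref{eq:product}, and apply
H\"older's inequality with $d$ equal exponents. The error term is
absorbed because $V\le1$ and $d\ge4$.
\end{proof}

\subsection{Low frequencies}\label{sec:low}

We prove \eqref{eq:low1}. Put $\tau=tN^{2\alpha}$. On the support of
$b(\lambda/N^2)$ we have $|\xi_j|\le\pi N$ for all $j$, so the bound
is trivial if $\tau\le1$. Otherwise take
$\chi_j(\eta)=\psi_0(\eta/\pi N)$, and apply Lemma~\ref{lem:scalar} at
time $\tau$ with $F(z)=z^\alpha$ and $z=\lambda/N^2$. This gives
\begin{equation}\label{eq:low-product}
 K[e^{-it\lambda^\alpha}b(\lambda/N^2)](x)
 =\int_{I_\tau}k_\tau(s')\prod_{j=1}^dS_j(s'/N^2,x_j)\dd s'
 +O_L(N^d\tau^{-L}).
\end{equation}
On $\supp\chi_j$ we have $\cos\eta\ge1/2$. Hence
$|S_j(s'/N^2,x_j)|\lesssim N\tau^{-1/2}$ for $s'\in I_\tau$, and the
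integral is $O(N^d\tau^{1/2-d/2})$.

\section{The \texorpdfstring{$\ell^q$}{lq} estimates by stationary
phase}\label{sec:lq}

We prove Proposition~\ref{prop:lq} and \eqref{eq:low2}. Throughout
this section $F(z)=(m^2+z)^{1/2}$, and we put
\[
 \nu=q-4\in\Bigl[0,\frac2{d-2}\Bigr],\qquad M=m^2+2d.
\]
Define
\begin{align*}
 h(\eta)&=\cos\eta+\sec\eta,&
 H(\eta_1,\ldots,\eta_d)&=\sum_jh(\eta_j)-M,\\
 h_1(\eta)&=3\cos\eta+\sec^3\eta,&
 H_1(\eta_1,\ldots,\eta_d)&=\sum_jh_1(\eta_j)-2M.
\end{align*}

Fix a small $\varepsilon>0$; we may assume that $t$ is large. Apply
\eqref{eq:partition} in each coordinate with
$\delta_*\asymp t^{-1/3+\varepsilon}$. Split every annular cutoff of
scale $\delta$ into boundedly many annular cutoffs, each supported in
an arc of length at most $\kappa\delta$ on which
$\delta/4\le|\cos\eta|\le4\delta$. The constant $\kappa\in(0,1/10)$ is
chosen in Section~\ref{sec:sublevel}. There are $O((\log t)^d)$
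products $\chi$. For one of them, write
\[
 G=K[e^{-it\omega}b(\lambda)\chi],\qquad
 \delta_0=\min_j\delta_j,\qquad
 A=t^{(1-d)/2}V^{-1/2}.
\]
It suffices to prove
\begin{equation}\label{eq:piece}
 \|G\|_q^q\lesssim t^{-d(1+\nu/2)+\nu/6+C\varepsilon}.
\end{equation}

\subsection{Boxes of the smallest scale}

Suppose that $\delta_j=\delta_*$ for some $j$, say $j=1$. On
$\supp\chi_1$ we have $|\sin\eta|=1+O(\delta_*^2)$. Suppose that
$s\in I_t$ and $||x_1|-2s|\ge Ct\delta_*^2$, with $C$ large. Then the
derivative $x_1-2s\sin\eta$ of the phase in $S_1$ has modulus
$\gtrsim t\delta_*^2$. After rescaling $\eta$ by $\delta_*$, each
integration by parts gains $(t\delta_*^3)^{-1}\asymp t^{-3\varepsilon}$.
So $S_1(s,x_1)=O_L(t^{-L})$ outside an $s$-interval of length
$O(t\delta_*^2)$.

For every $j$ we have
$|S_j|\lesssim t^{3\varepsilon/2}(t\delta_j)^{-1/2}$ on $I_t$, by
Lemma~\ref{lem:factor} or by the bound $|S_j|\lesssim\delta_*$. Thus
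\eqref{eq:product} gives
$\|G\|_\infty\lesssim t^{C\varepsilon}A\delta_*^2$. Since
$\|G\|_2^2\lesssim V$ and $V\ge\delta_*^d$,
\[
 \|G\|_q^q\lesssim t^{C\varepsilon}V(A\delta_*^2)^{2+\nu}
 \lesssim t^{-d(1+\nu/2)+\nu/6+C\varepsilon}\;t^{(d-2)\nu/6-1/3}.
\]
The last factor is at most one. This proves \eqref{eq:piece} in this
case.

\subsection{Reduction to one oscillatory integral}\label{sec:reduction}

From now on, $\delta_j>\delta_*$ for all $j$. Let $J_j$ be the arc
supporting $\chi_j$, regarded as an interval of $\R$, and put
$J=\prod_jJ_j$. Integrating over $J$ defines $G(x)$ for all
$x\in\R^d$, and \eqref{eq:product} remains valid. This function has
Fourier support in a fixed ball, so
$\|G\|_q\lesssim\|G\|_{L^q(\R^d)}$.

Rescale $J_j$ to unit length. The phase in $S_j$ becomes a linear
function plus $s\delta_j^3\Theta$, where $|\Theta''|\asymp1$ and the
higher derivatives of $\Theta$ are bounded. As
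$s\delta_j^3\gtrsim t^{3\varepsilon}$, the stationary phase expansion
\cite[Theorems~7.7.1 and~7.7.5]{Hormander}, taken to sufficiently
high order, gives
\[
 S_j(s,x_j)=(t\delta_j)^{-1/2}
 e^{i(x_j\eta_j-s(2-2\cos\eta_j))}a_j(s,\eta_j)+O_L(t^{-L})
\]
for $s\in I_t$, uniformly in $x_j$. Here $\eta_j=\eta_j(s,x_j)\in J_j$
is the solution of
\begin{equation}\label{eq:critical}
 x_j=2s\sin\eta_j,
\end{equation}
and the main term is zero if there is none. The amplitude is supported
in $\eta_j\in J_j$ and satisfies
$|a_j|+t|\partial_sa_j|+\delta_j|\partial_\eta a_j|\lesssim1$. In the
same way,
\[
 k_t(s)=t^{-1/2}e^{i(sz-tF(z))}a_0(s/t)+O_L(t^{-L}),\qquad
 z=z(s)=\frac{t^2}{4s^2}-m^2,
\]
with $a_0$ bounded in $C^1$. Therefore
\begin{equation}\label{eq:one-integral}
 G(x)=t^{-1}A\int_{I_t}e^{i\Psi(s,x)}a(s,x)\dd s+O_L(t^{-L}),
\end{equation}
where $\Psi$ is the sum of the $d+1$ phases. Each $\eta_j$ is monotone
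in $s$. Hence $a(\cdot,x)$ is bounded and has bounded total variation,
uniformly in $x$.

\begin{lemma}\label{lem:derivatives}
Let $R=z(s)-\lambda(\eta)$, and evaluate $H,H_1$ at
$\eta=\eta(s,x)$. Then
\[
 \partial_s\Psi=R,\qquad
 \partial_s^2\Psi=\frac{2(H-R)}s,\qquad
 \partial_s^3\Psi=-\frac{2(H_1+H-3R)}{s^2}.
\]
\end{lemma}

\begin{proof}
The first identity holds because $z$ and the $\eta_j$ are critical
points. Put $D=s\partial_s$ and $c_j=\cos\eta_j$. From
\eqref{eq:critical} and the formula for $z$,
\[
 Dc_j=c_j^{-1}-c_j,\quad D^2c_j=c_j-c_j^{-3},\quad
 Dz=-2(z+m^2),\quad D^2z=4(z+m^2).
\]
Also $R=z-2d+2\sum c_j$, so $z+m^2=R+M-2\sum c_j$. It follows that
$DR=2H-2R$ and $D^2R=4R-2H_1$. Finally,
$s\partial_s^2\Psi=DR$ and $s^2\partial_s^3\Psi=D^2R-DR$.
\end{proof}

For $0<\rho\le1$, set
\[
 \Sigma_\rho=\Bigl\{\eta\in J:\ |H(\eta)|\le\frac2{t\rho^2},\ \
 |H_1(\eta)|\le\frac6{t\rho^3}\Bigr\}.
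\]

\begin{lemma}\label{lem:level}
There is a constant $C_1$ such that $|G|\le C_1A$ on $\R^d$ and, for
$t^{-d}\le\rho\le1$,
\[
 |\{x\in\R^d:|G(x)|>C_1A\rho\}|\lesssim(A\rho)^{-2}|\Sigma_\rho|.
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:one-integral}. Let $E(x)$
be the set of $s\in I_t$ for which $\eta(s,x)$ exists, belongs to
$\Sigma_\rho$, and satisfies $|R|\le(t\rho)^{-1}$. At any other point
of the support of $a(\cdot,x)$, Lemma~\ref{lem:derivatives} gives
\[
 |\partial_s^k\Psi|\gtrsim(t\rho)^{-k}.
\]
Here $k=1,2,3$ according as the first violated condition is the one
on $R$, on $H$, or on $H_1$. For fixed $x$, these three functions of
$s$ are semialgebraic of bounded complexity. So the complement of
$E(x)$ splits into boundedly many intervals on which $k$ is fixed and
$R$ is monotone. Van der Corput's lemma yields
\[
 |G(x)|\lesssim t^{-1}A\bigl(t\rho+|E(x)|\bigr).
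\]
If $C_1$ is large, $|G(x)|>C_1A\rho$ forces $|E(x)|\ge t\rho$.

For fixed $s$, change variables from $x$ to $\eta$ by
\eqref{eq:critical}. The Jacobian is $O(t^dV)$. Since
$|z'(s)|\asymp t^{-1}$, for fixed $\eta$ the condition
$|R|\le(t\rho)^{-1}$ restricts $s$ to a set of measure $O(\rho^{-1})$.
Hence
\[
 \int_{\R^d}|E(x)|\dd x\lesssim t^dV\rho^{-1}|\Sigma_\rho|.
\]
Divide by $t\rho$ and use $t^{d-1}V=A^{-2}$.
\end{proof}

\subsection{A sublevel set estimate}\label{sec:sublevel}

At a point where all $\sin\eta_j$ vanish,
\[
 H=-m^2-4\,\#\{j:\cos\eta_j=-1\}.
\]
This is zero only if $m=0$ and $\eta=0$, and in that case $b(\lambda)$
vanishes near $\eta$. We can therefore fix $\kappa$ so small that
$|H|\ge\kappa$ on every box that lies in
$\{\max_j|\sin\eta_j|\le4\kappa\}$ and meets the support of
$b(\lambda)$. Boxes that miss this support give $G=0$ and are
discarded.

\begin{lemma}\label{lem:sublevel}
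Let $d\ge5$ and $0<\gamma\le\gamma_1$. Then
\[
 |\{\eta\in J:|H|\le\gamma,\ |H_1|\le\gamma_1\}|
 \lesssim V\delta_0\gamma\,
 \min\bigl\{1,(V\delta_0^{3-d}\gamma_1)^{1/4}\bigr\}.
\]
\end{lemma}

\begin{proof}
If $|\sin\eta|\le4\kappa$ on every $J_j$, then all $\delta_j\asymp1$
and the set is empty unless $\gamma\ge\kappa$. The bound is then
trivial. Otherwise $|\sin\eta|\ge3\kappa$ on some arc, since the arcs
have length at most $\kappa$. An arc on which this inequality fails
has scale comparable to one. After relabeling, we may thus assume that
\[
 |\sin\eta|\ge3\kappa\ \text{ on }J_1,\qquad
 \delta_1\asymp\delta_0,\qquad \delta_2\le\cdots\le\delta_d.
\]
We shall use the identities
\begin{equation}\label{eq:h-derivatives}
 h'(\eta)=\frac{\sin^3\eta}{\cos^2\eta},\qquad
 h_1'(\eta)=3(1+\sec^2\eta)\,h'(\eta).
\end{equation}

On $J_1$ we have $|h'|\asymp\delta_0^{-2}$. Replace $\eta_1$ by the
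variable $y=H$. The measure in question is at most
$C\delta_0^2\gamma\sup_y|Z_y|$, where $Z_y$ consists of those
$(\eta_2,\ldots,\eta_d)\in\prod_{j\ge2}J_j$ for which $H=y$ has a
solution $\eta_1\in J_1$ with $|H_1|\le\gamma_1$. Clearly
$|Z_y|\lesssim V/\delta_0$. It remains to gain the factor
$(\Pi\gamma_1)^{1/4}$ in this bound, where
\[
 \Pi=V\delta_0^{3-d}\asymp\delta_0^3\prod_{j\ge2}\frac{\delta_j}{\delta_0}.
\]

Suppose first that, for some $l\ge2$, the arc $J_l$ contains a point
with $|\sin\eta|\le\kappa$. Then $|\sin\eta|\le2\kappa$ on $J_l$ and
$\delta_l\asymp1$. Fix $y$ and all $\eta_j$ with $j\ne1,l$, and regard
$\eta_1$ as a function of $\eta_l$. By \eqref{eq:h-derivatives},
\[
 \Bigl|\frac{\mathrm dH_1}{\mathrm d\eta_l}\Bigr|
 =3|h'(\eta_l)|\,(\sec^2\eta_1-\sec^2\eta_l)
 \gtrsim\delta_0^{-2}|\sin\eta_l|^3.
\]
The values of $\eta_l$ for which $\eta_1$ exists form at most two
intervals, on each of which $H_1$ is monotone. For any $u>0$, the set
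where $|H_1|\le\gamma_1$ thus has measure
$O(u+\delta_0^2\gamma_1u^{-3})$. Taking $u=(\delta_0^2\gamma_1)^{1/4}$
gives the required gain, since $\delta_0^2\lesssim\Pi$.

Suppose next that $|\sin\eta|>\kappa$ on all the arcs. Among the
indices $2,3,4$, choose $i<l$ such that $\cos\eta$ has the same sign
on $J_i$ and $J_l$. Use $y_i=h(\eta_i)$ and $y_l=h(\eta_l)$ as
variables. Then
$\mathrm d\eta_i\,\mathrm d\eta_l\asymp
\delta_i^2\delta_l^2\,\mathrm dy_i\,\mathrm dy_l$,
and $y_i+y_l$ ranges in an interval of length $O(\delta_i^{-1})$. Fix
this sum, $y$, and all $\eta_j$ with $j\ne1,i,l$. This also fixes
$\eta_1$. By \eqref{eq:h-derivatives},
\[
 \Bigl|\frac{\mathrm d^2H_1}{\mathrm dy_l^2}\Bigr|
 =\Bigl|\frac6{\cos\eta_i\sin^2\eta_i}
 +\frac6{\cos\eta_l\sin^2\eta_l}\Bigr|\gtrsim\delta_i^{-1}.
\]
Hence $|H_1|\le\gamma_1$ confines $y_l$ to a set of measure
$O((\delta_i\gamma_1)^{1/2})$. The corresponding set of
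$(\eta_i,\eta_l)$ has measure
\[
 \lesssim\delta_i\delta_l\,(\delta_i\delta_l^2\gamma_1)^{1/2}.
\]
Since $\delta_i\delta_l^2\le\delta_i\delta_l\delta_5\lesssim\Pi$, we
gain $\min\{1,(\Pi\gamma_1)^{1/2}\}$, which is enough.
\end{proof}

\subsection{Summation over the level sets}

We have $\nu/3\le2/9<1/4$. So the minimum in Lemma~\ref{lem:sublevel}
is at most $(V\delta_0^{3-d}\gamma_1)^{\nu/3}$. For
$t^{-d}\le\rho\le1$, Lemmas~\ref{lem:level} and \ref{lem:sublevel}
give
\begin{align*}
 (A\rho)^q\,|\{|G|>C_1A\rho\}|
 &\lesssim(A\rho)^{2+\nu}\,\frac{V\delta_0}{t\rho^2}
 \Bigl(\frac{V\delta_0^{3-d}}{t\rho^3}\Bigr)^{\nu/3}\\
 &=t^{-d(1+\nu/2)+\nu/6}\;V^{-\nu/6}\delta_0^{1+\nu-d\nu/3}.
\end{align*}
Since $V\ge\delta_0^d$, the last two factors are together at most
$\delta_0^{1-(d-2)\nu/2}\le1$. There are $O(\log t)$ dyadic values of
$\rho$. Finally $A\lesssim1$, so the set where $|G|\le C_1At^{-d}$
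contributes $O(t^{-d(q-2)}\|G\|_{L^2}^2)$, which is smaller. This
proves \eqref{eq:piece} and Proposition~\ref{prop:lq}.

\subsection{Low frequencies for the wave equation}

We prove \eqref{eq:low2}. Here $m=0$ and $\tau=tN$. If $\tau\le1$, the
bound $N^d$ suffices. Otherwise apply stationary phase to each factor
in \eqref{eq:low-product}, after rescaling $\eta$ by $N$. The large
parameter is $\tau$, and all constants are uniform in $N$. In the
variable $s=s'/N^2$, the kernel equals
\[
 N^{d+2}\tau^{-(d+1)/2}\int_{s\asymp t/N}e^{i\Psi(s,x)}a(s,x)\dd s
 +O(N^d\tau^{-d/2}).
\]
The phase is the one in Lemma~\ref{lem:derivatives}. The amplitude is
bounded, has bounded variation, and is supported where
$z(s)\asymp N^2$ and $\cos\eta_j\ge1/2$. There
\[
 H=\sum_j\frac{(1-\cos\eta_j)^2}{\cos\eta_j}\gtrsim\lambda(\eta)^2.
\]
If $|R|\le cN^4$ with $c$ small, then $\lambda(\eta)\asymp N^2$, and
hence $|\partial_s^2\Psi|\gtrsim N^5/t$. This part of the integral is
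$O(t^{1/2}N^{-5/2})$. On the rest, $|\partial_s\Psi|\gtrsim N^4$,
which gives $O(\min\{N^{-4},t/N\})=O(t^{1/2}N^{-5/2})$. As before,
each part consists of boundedly many intervals on which $R$ is
monotone. Multiplying by $N^{d+2}\tau^{-(d+1)/2}$ gives
\eqref{eq:low2}.

\section{Sharpness}\label{sec:sharp}

The kernels in Theorems~\ref{thm:decay}, \ref{thm:lq}, and
\ref{thm:fractional} are nonzero and depend continuously on $t\ge1$.
It is enough to prove the lower bounds for large $t$.

\subsection{The most degenerate frequency}

In the next lemma, $\omega=F(\lambda)$ for either of our two choices
of $F$, and $U(t)$ is the multiplier $e^{-it\omega}$. We write
$y_\parallel$ and $y_\perp$ for the components of $y\in\R^d$ along and
orthogonal to $\mathbf1=(1,\ldots,1)$. Put $\xi^0=\frac\pi2\mathbf1$
and $v=\nabla\omega(\xi^0)=2F'(2d)\mathbf1$.

\begin{lemma}\label{lem:packet}
Let $T$ be large and $T^{-1/2}\le\rho\le T^{-1/3}$. There is a
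function $f$, with Fourier support near $\xi^0$, such that
\[
 \|f\|_1\lesssim1,\qquad \|f\|_2^2\asymp\rho\,T^{-(d-1)/3},\qquad
 \|U(t)f\|_{\ell^2(B_t)}\ge\tfrac9{10}\|f\|_2\quad(|t|\le T),
\]
where
\[
 B_t=\{x\in\Z^d:|(x-tv)_\parallel|\le CT\rho,\
 |x_\perp|\le CT^{1/3}\}.
\]
\end{lemma}

\begin{proof}
Write $\xi=\xi^0+\eta$. Take $f=K[g]$, where
$g(\xi)=\varphi(\eta_\parallel/\rho+T^{1/3}\eta_\perp)$ and
$\varphi\in C_c^\infty(\R^d)$ is fixed and nonzero. The bounds for
$\|f\|_1$ and $\|f\|_2$ follow by scaling. We have
$\partial_j\omega=2F'(\lambda)\cos\eta_j$ and
$\lambda=2d+2\sum\sin\eta_j$. On $\supp g$, therefore,
\[
 |\nabla\omega-v|\lesssim|\eta_\parallel|+|\eta|^2\lesssim\rho,\qquad
 |(\nabla\omega)_\perp|\lesssim|\eta|^2\lesssim T^{-2/3}.
\]
Moreover,
\[
 (x-tv)\,U(t)f
 =K\bigl[e^{-it\omega}\bigl(i\nabla g+t(\nabla\omega-v)g\bigr)\bigr].
\]
Since $\rho^{-1}\le T\rho$, Plancherel's theorem gives
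\[
 \|(x-tv)_\parallel U(t)f\|_2\lesssim T\rho\|f\|_2,\qquad
 \|x_\perp U(t)f\|_2\lesssim T^{1/3}\|f\|_2.
\]
Apply Chebyshev's inequality with $C$ large.
\end{proof}

The set $B_t$ has $O(\rho T^{(d+2)/3})$ elements. By H\"older's
inequality, for $2\le r\le\infty$,
\begin{equation}\label{eq:packet}
 \|U(t)f\|_r\gtrsim\bigl(\rho T^{(d+2)/3}\bigr)^{1/r-1/2}\|f\|_2,
 \qquad|t|\le T.
\end{equation}
Take $\rho=T^{-1/2}$. A Strichartz estimate and \eqref{eq:packet} give
$T^{1/q+\sigma/r-\sigma/2}\lesssim1$. So \eqref{eq:admissible} is
necessary, and Theorem~\ref{thm:strichartz} is proved.

Now take $\rho=T^{-1/3}$ and $t=T$. Since $\|f\|_1\lesssim1$,
\begin{equation}\label{eq:lower3}
 \|G_T\|_q\gtrsim\|U(T)f\|_q\gtrsim T^{-\sigma+(d+1)/(3q)}.
\end{equation}
For $q=\infty$ this is the lower bound for $G_T$ in
Theorem~\ref{thm:decay}. To treat $W_T$, let $\widetilde f=K[\omega g]$.
Then $\|\widetilde f\|_1\lesssim1$ and
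\[
 2i\,W_T*\widetilde f=U(-T)f-U(T)f.
\]
The sets $B_T$ and $B_{-T}$ are disjoint, so
$\|U(-T)f\|_{\ell^2(B_T)}\le\frac12\|f\|_2$. Hence
$\|W_T*\widetilde f\|_{\ell^2(B_T)}\ge\frac15\|f\|_2$, and
$\|W_T\|_\infty\gtrsim T^{-\sigma}$ follows in the same way. This
completes the proof of Theorem~\ref{thm:decay}.

For $F(z)=z^\alpha$, \eqref{eq:lower3} gives the lower bound
$t^{-\sigma}$ in Theorem~\ref{thm:fractional}. For the other lower
bound, let $f=K[\psi_0(|\xi|/N)]$ with $N=ct^{-1/(2\alpha)}$ and $c$
small. Then $\|f\|_1\lesssim1$, and $|e^{-it\lambda^\alpha}-1|\le1/2$
on the Fourier support of $f$. Thus $|U(t)f(0)|\gtrsim N^d$, which
proves Theorem~\ref{thm:fractional}.

\subsection{The remaining exponents}

We return to $\omega=(m^2+\lambda)^{1/2}$. In view of
\eqref{eq:lower3}, only the first two expressions in $\beta(q)$
remain.

Since $\omega$ is Lipschitz, $\|\,|x|G_t\|_2\lesssim t$. Also
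$\|G_t\|_2=1$. A fixed proportion of the $\ell^2$ norm therefore lies
in $|x|\le Ct$, and H\"older's inequality gives
$\|G_t\|_q\gtrsim t^{-d/2+d/q}$.

For the second expression we exhibit a fold. Choose $c\in(0,1)$ with
$(d-1)(c+c^{-1})=M+2$, and let
\[
 \eta^0=(\pi,\arccos c,\ldots,\arccos c).
\]
Then $H(\eta^0)=0$. Since $h_1-2h=\sin^4\eta/\cos^3\eta$,
\[
 H_1(\eta^0)=(d-1)(1-c^2)^2c^{-3}\ne0.
\]
Let $\chi$ be a fixed product cutoff that equals one at $\eta^0$ and
has small support, and choose $b$ with $b(\lambda)=1$ on $\supp\chi$.
Put $G=K[e^{-it\omega}\chi]$. As $K[\chi]\in\ell^1$, we have
$\|G\|_q\lesssim\|G_t\|_q$.

Use \eqref{eq:one-integral} with all $\delta_j\asymp1$, and put
$s=t\theta$, $x=tw$. Then
\[
 G(x)=t^{(1-d)/2}\int e^{it\Psi_0(\theta,w)}a(\theta,w)\dd\theta
 +O_L(t^{-L}),
\]
where $\Psi_0$ is smooth and does not depend on $t$, and $a$ is
bounded in $C^1$. Let $\theta_0=F'(\lambda(\eta^0))$ and
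$w_0=\nabla\omega(\eta^0)$. The leading terms of the stationary phase
expansions show that $|a|\gtrsim1$ near $(\theta_0,w_0)$. At this
point, Lemma~\ref{lem:derivatives} and \eqref{eq:critical} give
\[
 \partial_\theta\Psi_0=\partial_\theta^2\Psi_0=0,\qquad
 \partial_\theta^3\Psi_0\ne0,\qquad
 \partial_{w_2}\partial_\theta\Psi_0=-\frac{\tan\eta_2^0}{\theta_0}\ne0.
\]
We take $\supp\chi$ so small that $\partial_\theta^3\Psi_0\ne0$
throughout the region of integration.

For $w$ near $w_0$, let $\theta(w)$ be the zero of
$\partial_\theta^2\Psi_0(\cdot,w)$. The function
$\ell(w)=\partial_\theta\Psi_0(\theta(w),w)$ vanishes at $w_0$ and has
nonzero gradient there. For small fixed $c_0$, there are consequently
$\gtrsim t^{d-2/3}$ lattice points $x=tw$ with
\[
 |w-w_0|\le c_0,\qquad |\ell(w)|\le c_0t^{-2/3}.
\]
For such a point, substitute $\theta=\theta(w)+t^{-1/3}u$. By van der
Corput's lemma with $k=1$, the range $|u|\ge B$ contributes
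$O(B^{-2}t^{-1/3})$ to the integral when $B$ is large. On $|u|\le B$,
the phase is a constant plus
\[
 t^{2/3}\ell(w)\,u
 +\tfrac16\partial_\theta^3\Psi_0(\theta(w),w)\,u^3+O_B(t^{-1/3}).
\]
The coefficient of $u$ is at most $c_0$ in modulus, and
$\int_\R e^{iu^3}\dd u\ne0$. Choosing $B$ large and then $c_0$ small,
we find that the integral has modulus $\gtrsim t^{-1/3}$ for large
$t$. Hence $|G(x)|\gtrsim t^{-d/2+1/6}$ at all these points, and
\[
 \|G_t\|_q\gtrsim t^{-\frac{3d-1}6+\frac{3d-2}{3q}}.
\]
This completes the proof of Theorem~\ref{thm:lq}.

\end{document}
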